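\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\rR}{\mathcal{R}}
\newcommand*{\lps}{\mathsf{lps}}
\newcommand*{\rps}{\mathsf{rps}}
\newcommand*{\cut}{\mathbin{|}}
\newcommand*{\ins}{\leftarrow}
\newcommand*{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{algorithm}[thm]{Algorithm}

\title{A short route to the patience sorting monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The left and right patience sorting (lPS and rPS) monoids identify words that are sorted into the same tableau. Cain, Malheiro and Silva showed that in finite rank the lPS monoids have finite complete presentations and are biautomatic, while the rPS monoids have recursive complete presentations and are automatic.

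These theorems are given a short proof that treats both families together and needs neither standardization nor a left insertion algorithm. It rests on the observation that, when a tableau is cut after a column, small letters are inserted to the left of the cut and large letters to its right. The results on growth and identities are also recovered.

The rPS monoid of rank $n$ is shown to be biautomatic only when $n\leq 2$, which answers a question of the same authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many insertion algorithms give rise to monoids. The best known is the plactic monoid, whose elements are Young tableaux \cite{Knuth,Lothaire}; the sylvester, Chinese and hypoplactic monoids are others. Such a monoid has two descriptions: two words are equal in it when they insert to the same object, and also when they are joined by a chain of defining relations. The first task in each case is to prove that the descriptions agree.

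The Patience Sorting (PS) algorithm, studied for permutations by Burstein and Lankham \cite{BL}, extends to words in two ways, according to whether a letter may be placed on a pile that shows the same letter \cite{AD}. One choice leads to the lPS monoid, which is the Bell monoid of Rey \cite{Rey}, and the other to the rPS monoid. Their structure was determined by Cain, Malheiro and Silva \cite{CMS}. The main conclusion of that paper is that, in every finite rank, the lPS monoid has a finite complete presentation and is biautomatic, and the rPS monoid has a recursive complete presentation and is automatic. We reprove this, for the same generators, rules and normal forms, in Theorems~\ref{thm:complete}, \ref{thm:rps} and~\ref{thm:lps}. Later work has given matrix representations of the rPS monoids \cite{CJKM} and has applied the lPS presentation to grammic monoids \cite{Venturi}, but we know of no later proof of these theorems.

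Much of \cite{CMS} goes into showing that having the same tableau is a congruence. Two results of \cite{BL} are carried over from permutations to words by standardization; they give a second algorithm, based on minimal subsequences; this in turn justifies a third, which inserts letters from the left. Sections~\ref{sec:tableaux} and~\ref{sec:complete} do without these steps. We follow the classical plan, familiar from the plactic monoid, of checking that the defining relations preserve the tableau in any context. For PS tableaux the check is immediate, because the letters that a relation interchanges act on different parts of the tableau (Lemma~\ref{lem:cut}). Together with a reduction argument that is essentially the one in \cite[Section~5]{CMS}, it gives the congruence, the presentation and completeness in one step.

Section~\ref{sec:growth} recovers the results of \cite[Section~4]{CMS} on growth and identities. The arguments there are condensed versions of the original ones, and nothing else depends on them. We do not revisit the running times of the insertion algorithms.

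Plactic monoids of finite rank were shown to be biautomatic by Cain, Gray and Malheiro \cite{CGM15}, using a transducer that carries one column along the tableau. The transducer for left multiplication in \cite{CMS} is of this kind, and so is ours; see also \cite{DG} for normal forms computed two factors at a time. The simplification in Section~\ref{sec:auto} is that no machine has to simulate an algorithm. As with the word-difference automata of \cite{Epstein}, we allow every transition that is valid in the monoid, and then only need one accepting path, which Lemma~\ref{lem:cut} again supplies. Right multiplication is handled in both families by a single rational expression.

The rPS monoids of ranks $1$ and $2$ are biautomatic, and \cite[Question~6.6]{CMS} asks about higher ranks. Theorem~\ref{thm:notbi}, which appears to be new, shows that none of them is biautomatic.

\section{Preliminaries and notation}

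This section fixes our conventions; \cite{BO} is a general reference for rewriting.

\subsection{Words}

Let $\aA=\{1<2<\cdots\}$ and $\aA_n=\{1<\cdots<n\}$, and let $A$ stand for any one of these alphabets. We write $\eps$ for the empty word, $|w|$ for the length of $w$, and $|w|_a$ for the number of occurrences of $a$ in $w$. In order to treat the two families together, put
\[
x\prec y \iff
\begin{cases}
x<y & \text{in the lPS case,}\\
x\leq y & \text{in the rPS case,}
\end{cases}
\qquad\quad H_y=\{z\in A: z\not\prec y\}.
\]
In both cases $\prec$ is transitive, and $H_y$ is an upward closed set of letters that are at least $y$. Moreover, $y\leq y'$ implies $H_{y'}\subseteq H_y$.

\subsection{Presentations and rewriting systems}

A \emph{rewriting system} is a set $\rR$ of pairs of words $(p,q)$, called \emph{rules}. A \emph{reduction step} replaces a factor $p$ by $q$, and a word admitting no such step is \emph{irreducible}. The system is \emph{noetherian} if there is no infinite sequence of steps, \emph{confluent} if any two descendants of a word have a common descendant, and \emph{complete} if it is both. The congruence generated by $\rR$ is denoted by $\rR^\#$, and $(A,\rR)$ is a \emph{presentation} of $A^*/\rR^\#$.

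\section{PS tableaux and insertion}
\label{sec:tableaux}

In this section we recall the algorithm and prove the lemma on which the paper rests.

\subsection{Tableaux and canonical words}

A \emph{column} is a non-empty word $a_1\cdots a_m$ with $a_{i+1}\prec a_i$ for all $i<m$. Its last letter, which is a least one, is its \emph{base}. A \emph{tableau} is a possibly empty sequence of columns $c_1\cut\cdots\cut c_k$, with bases $y_1,\ldots,y_k$, such that $y_{i+1}\in H_{y_i}$ for all $i<k$. Thus lPS tableaux have strictly decreasing columns and weakly increasing bases, and rPS tableaux have weakly decreasing columns and strictly increasing bases. In either case,
\begin{equation}\label{eq:right}
\text{all letters to the right of a column with base $y$ lie in $H_y$.}
\end{equation}
In particular, the tableau is recovered from the word $c_1\cdots c_k$ by cutting between each two adjacent letters $y,z$ with $z\in H_y$. We identify the tableau with this word, and call such words \emph{canonical}.

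\begin{algorithm}[Insertion of a letter]\label{alg:insert}
~\par\nobreak
\textit{Input:} A tableau $T$ and a letter $a$.

\textit{Output:} A tableau $T\ins a$.

\textit{Method:} Append $a$ to the leftmost column whose base $y$ satisfies $a\prec y$. If there is none, add the column $a$ at the right end.
\end{algorithm}

The output is a tableau: the new base $a$ lies in $H_z$ for the preceding base $z$, and the following base lies in $H_y\subseteq H_a$. For a word $w$, let $T\ins w$ be the result of inserting its letters from left to right, and let $P(w)=\eps\ins w$. For example, $P(3132213)$ is $31\cut321\cut2\cut3$ in the lPS case and $311\cut322\cut3$ in the rPS case.

\subsection{Cutting a tableau}

\begin{lem}\label{lem:cut}
Let $S\cut T$ be a tableau, cut after a column with base $y$; the part $T$ may be empty. If $u\in H_y^*$ and $x\prec y$, then
\[
(S\cut T)\ins u=S\cut(T\ins u)
\qquad\text{and}\qquad
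(S\cut T)\ins x=(S\ins x)\cut T.
\]
\end{lem}

\begin{proof}
The bases of $S$ are at most $y$, so a letter of $H_y$ passes every column of $S$. The letter $x$ stops no later than the last column of $S$.
\end{proof}

\begin{cor}\label{cor:cut}
\leavevmode
\begin{enumerate}
\item If $w$ is canonical, then $P(w)=w$.
\item If $u\in H_y^*$ and $x\prec y$, then $P(w\,yux\,w')=P(w\,yxu\,w')$ for all words $w,w'$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Clearly $P(c)=c$ for a column $c$. If $S\cut c$ is a tableau with last column $c$ and $S$ non-empty, then induction, \eqref{eq:right} and Lemma~\ref{lem:cut} give $P(Sc)=S\ins c=S\cut P(c)=S\cut c$.

(2) The letter last inserted is always a base, so $P(wy)=S\cut T$ with $S$ ending in the base $y$. The last base of $S\ins x$ is at most $y$, so Lemma~\ref{lem:cut} applies to $u$ both before and after the insertion of $x$. Hence inserting either $ux$ or $xu$ produces $(S\ins x)\cut(T\ins u)$.
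\end{proof}

\section{PS monoids and complete presentations}
\label{sec:complete}

\subsection{PS congruences}

Write $u\equiv v$ if $P(u)=P(v)$. Since $P(w)$ is a rearrangement of $w$, equivalent words contain each letter equally often. Consider the rewriting system
\[
\rR=\{(yux,\,yxu): x,y\in A,\ x\prec y,\ u\in H_y^*\text{ is a column}\}.
\]
With $u=u_m\cdots u_1$, the conditions are $x<y\leq u_1<\cdots<u_m$ in the lPS case and $x\leq y<u_1\leq\cdots\leq u_m$ in the rPS case. These are the rules of \cite{CMS}.

\begin{lem}\label{lem:reduce}
The system $\rR$ is noetherian, and every irreducible word is canonical.
\end{lem}

\begin{proof}
In a rule, $x\notin H_y$ is smaller than every letter of $u\in H_y^*$. So a reduction step replaces a word by a lexicographically smaller rearrangement, and only finitely many steps are possible.

Cut a word $w$ between each two adjacent letters $y,z$ with $z\in H_y$. The pieces are columns. If $w$ is not canonical, some piece with base $y$ is followed by a piece that ends outside $H_y$. The latter piece starts inside $H_y$, so it has a prefix $ux$ with $u\in H_y^*$ a column and $x\prec y$. Then $w$ contains the left-hand side $yux$.
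\end{proof}

\begin{thm}\label{thm:complete}
In both cases, and in every rank, $\equiv$ is the congruence $\rR^\#$. The system $\rR$ is complete, and its irreducible words are exactly the canonical words. Over $\aA_n$ it is finite in the lPS case and recursive in the rPS case.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:cut}(2), reduction steps preserve $P$, so $\rR^\#$ is contained in $\equiv$. By Lemma~\ref{lem:reduce}, every word $w$ has an irreducible descendant $w'$, and any such $w'$ is canonical. Corollary~\ref{cor:cut}(1) then gives
\[
w'=P(w')=P(w).
\]
So equivalent words have a common descendant. This shows both that $\equiv$ is contained in $\rR^\#$ and that $\rR$ is confluent. A canonical word is irreducible, since it equals its irreducible descendant. Finally, membership of $\rR$ is plainly decidable, and an lPS column over $\aA_n$ has at most $n$ letters.
\end{proof}

The quotient $A^*/{\equiv}$ is denoted by $\lps$ or $\rps$ when $A=\aA$, and by $\lps_n$ or $\rps_n$ when $A=\aA_n$.

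\subsection{PS monoids of finite rank}

A monoid with a finite complete presentation has finite derivation type \cite[Theorem~5.3]{SOK} and is of type left- and right-$FP_\infty$ \cite{Cohen}. Hence:

\begin{cor}
Each $\lps_n$ has finite derivation type and is of type left- and right-$FP_\infty$.
\end{cor}

In the rPS case, both sides of every rule have the following form:
\begin{equation}\label{eq:form}
\parbox{0.8\textwidth}{the first letter $y$ is followed by exactly one letter that is at most $y$, and by at least one letter that is greater than $y$.}
\end{equation}
So a word with no factor of this form is alone in its class. This gives \cite[Proposition~3.25]{CMS}, by the original argument.

\begin{prop}
For $n\geq2$, the monoid $\rps_n$ is not finitely presented.
\end{prop}

\begin{proof}
Otherwise it has a finite presentation on the generators $\aA_n$. Now $12^i1\equiv112^i$, while each proper factor of $12^i1$ is alone in its class by \eqref{eq:form}. So $12^i1$ must be a side of a defining relation for every $i\geq1$, which is impossible.
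\end{proof}

\section{Growth and identities}
\label{sec:growth}

The \emph{growth function} of $\lps_n$ or $\rps_n$ counts the tableaux with at most $N$ letters. A monoid satisfies an \emph{identity} if its two sides become equal under every substitution of elements for the variables. In rank $1$ both monoids are free on one generator.

\subsection{The lPS monoids}

\begin{prop}
For $n\geq2$, the monoid $\lps_n$ contains a free monoid of rank $2^{n-1}$. Hence it has exponential growth, and neither it nor $\lps$ satisfies a non-trivial identity.
\end{prop}

\begin{proof}
There are $2^{n-1}$ columns with base $1$. Every sequence of them is a tableau, and distinct tableaux represent distinct elements.
\end{proof}

\subsection{The rPS monoids}

\begin{prop}
The monoid $\rps_n$ has polynomial growth and satisfies the identity $(xy)^{n+1}=(xy)^nyx$.
\end{prop}

\begin{proof}
A tableau has at most $n$ columns, each determined by the multiplicities of its letters. So at most $(N+1)^{n^2}$ tableaux have at most $N$ letters.

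Let $p,q$ be words, let $b_1<\cdots<b_k$ be the letters occurring in $pq$, and consider tableaux over these letters. Suppose the first $j-1$ bases are $b_1,\ldots,b_{j-1}$. Then each $b_i$ with $i\leq j$ is inserted into column $i$. So these bases never change, and inserting $pq$ makes $b_j$ the $j$-th base. By induction, $P((pq)^n)$ has bases $b_1,\ldots,b_k$. From then on each $b_i$ is simply appended to column $i$, so $pq$ and $qp$ have the same effect.
\end{proof}

The next argument was adapted in \cite{CMS} from one for plactic monoids \cite{CKKMO}.

\begin{prop}
The monoid $\rps_n$ satisfies no non-trivial identity with a side of length at most $n$. Hence $\rps$ satisfies no non-trivial identity.
\end{prop}

\begin{proof}
The number of columns of $P(w)$ is the greatest length of a strictly increasing subsequence of $w$. Indeed, each column is a weakly decreasing subsequence, and by induction a letter inserted into column $i$ ends a strictly increasing subsequence of length $i$.

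The sides of an identity of $\rps_n$ have the same length $m$. Suppose that $m\leq n$ and that they differ in position $j$. Substitute $m\cdots21$ for the $j$-th variable of the left side, and the same word with $j$ deleted for all other variables. A strictly increasing subsequence of length $m$ must take the letter $i$ from the $i$-th block, for each $i$. This is possible on the left but not on the right, so the two tableaux differ. The last claim follows because $\rps$ contains every $\rps_n$.
\end{proof}

\section{Automaticity and biautomaticity}
\label{sec:auto}

Throughout this section $A=\aA_n$.

\subsection{Preliminaries}

A \emph{transducer} is a finite automaton whose edges are labelled by pairs of words, and the sets of pairs accepted by transducers are the \emph{rational relations}. They are closed under union, concatenation, star, composition and images under morphisms \cite[Chapter~III]{Berstel}. The only other fact we need about them is a theorem of Eilenberg and Sch\"utzenberger; \cite{CMS} uses its extension in \cite{FS}.

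\begin{prop}[{\cite[Theorem~IX.6.1]{Eilenberg}}]\label{prop:ES}
If $Q\subseteq\Sigma^*\times\Sigma^*$ is rational and $|u|=|v|$ for all $(u,v)\in Q$, then $Q$ is a regular language over the alphabet $\Sigma\times\Sigma$.
\end{prop}

The maps $\delta_R$ and $\delta_L$ turn a pair of words into a word of pairs, by padding the shorter word with a new symbol $\$$ on the right and on the left, respectively. Let $\Sigma$ be a finite generating set of a monoid $M$, and let $K\subseteq\Sigma^*$ be a regular language that maps onto $M$. For $a\in\Sigma\cup\{\eps\}$, put
\begin{align*}
K_a&=\{(u,v)\in K\times K: ua=_Mv\},\\
{}_aK&=\{(u,v)\in K\times K: au=_Mv\}.
\end{align*}
The pair $(\Sigma,K)$ is an \emph{automatic structure} if $K_a\delta_R$ is regular for each $a$, and a \emph{biautomatic structure} if $K_a\delta_R$, $K_a\delta_L$, ${}_aK\delta_R$ and ${}_aK\delta_L$ are all regular for each $a$.

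The languages we construct contain exactly one word from each class. Then $K_\eps={}_\eps K$ is the diagonal of $K$, which is regular, so only letters $a$ need attention.

\begin{lem}\label{lem:criterion}
Let $K\subseteq A^*$ be regular and let $a\in A$. Suppose that a rational relation $Q$ contains $K_a$, and that $ua\equiv v$ for all $(u,v)\in Q$. Then $K_a\delta_R$ and $K_a\delta_L$ are regular. The same holds with ${}_aK$ and $au$ in place of $K_a$ and $ua$.
\end{lem}

\begin{proof}
For $(u,v)\in Q$ we have $|v|=|u|+1$. So $Q\delta_R=Q(\$,\eps)$ and $Q\delta_L=(\eps,\eps)(\$,\eps)Q$ are regular by Proposition~\ref{prop:ES}. Now $K_a=Q\cap(K\times K)$, and an automaton can test each of the two tracks for membership of $K$. The left-hand version is identical.
\end{proof}

Let $L$ be the set of canonical words. It contains one word from each class. It is regular, because it consists of the words with no factor in the regular set of left-hand sides of $\rR$.

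\subsection{Right multiplication and automaticity}

For a regular language $B$, write $\Delta(B)$ for the rational relation $\{(w,w):w\in B\}$.

\begin{prop}\label{prop:right}
In both cases, $L_a\delta_R$ and $L_a\delta_L$ are regular for every $a\in A$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:criterion} to
\[
Q=\Delta(A^*)\,(\eps,a)\ \cup\bigcup_{y\,:\,a\prec y}\Delta(A^*)\,(y,ya)\,\Delta(H_y^*).
\]
Every $(u,v)\in Q$ satisfies $ua\equiv v$, by Corollary~\ref{cor:cut}(2). If $(u,v)\in L_a$, then $v=u\ins a$, so $(u,v)\in Q$ by Algorithm~\ref{alg:insert} and \eqref{eq:right}.
\end{proof}

\begin{thm}\label{thm:rps}
For every $n$, the pair $(\aA_n,L)$ is an automatic structure for $\rps_n$. \qed
\end{thm}

\subsection{Left multiplication and biautomaticity of the lPS monoids}

Let $C$ consist of the columns and the empty word. The next lemma takes the place of the left insertion algorithm of \cite{CMS}.

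\begin{lem}\label{lem:sweep}
Let $e\in C$, and let $c\cut T$ be a tableau with first column $c$. Then there are $d,e'\in C$ with $ec\equiv de'$ and $P(ecT)=d\cut P(e'T)$.
\end{lem}

\begin{proof}
Let $d$ be the first column of $P(ec)$, and let $y$ be its base. All of $e$ is inserted into this column. So the letters that pass it form a subsequence $e'$ of $c$, whence $e'\in C$ and $P(ec)=d\cut e'$. As $y$ is the least letter of $ec$, it is at most the base of $c$, and so $T\in H_y^*$ by \eqref{eq:right}. Lemma~\ref{lem:cut} gives $P(ecT)=(d\cut e')\ins T=d\cut P(e'T)$.
\end{proof}

\begin{thm}\label{thm:lps}
For every $n$, the pair $(\aA_n,L)$ is a biautomatic structure for $\lps_n$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:right}, it remains to treat ${}_aL$ for $a\in A$. In the lPS case $C$ is finite. Let $Q$ be accepted by the transducer with state set $C$, initial state $a$, final state $\eps$, and an edge
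\[
e\xrightarrow{\ (c,d)\ }e'\qquad\text{whenever $c,d,e,e'\in C$ and $ec\equiv de'$.}
\]
Since $\equiv$ is a congruence, a path from $e$ to $e'$ labelled $(u,v)$ satisfies $eu\equiv ve'$. Thus $au\equiv v$ for all $(u,v)\in Q$.

Conversely, for each state $e$ and tableau $T$ there is a path from $e$ to $\eps$ labelled $(T,P(eT))$. This follows by induction on the number of columns of $T$: if there are none, use the edge labelled $(\eps,e)$, and otherwise take the first edge from Lemma~\ref{lem:sweep}. With $e=a$ we obtain ${}_aL\subseteq Q$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

For example, the product $3\cdot(431\cut42\cut32)\equiv31\cut432\cut432$ is given by the path
\[
3\xrightarrow{\ (431,\,31)\ }43\xrightarrow{\ (42,\,432)\ }4\xrightarrow{\ (32,\,432)\ }\eps.
\]

\subsection{Biautomaticity of the rPS monoids}

In rank $2$ we use the language $J=2^*\cup2^*12^*1^*$ introduced in \cite{CMS}.

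\begin{prop}\label{prop:small}
The monoids $\rps_1$ and $\rps_2$ are biautomatic.
\end{prop}

\begin{proof}
In rank $1$ we have ${}_1L=L_1$, so Proposition~\ref{prop:right} suffices. In rank $2$, the canonical words are $2^i$ and $2^i1^{j+1}2^k=P(2^i12^k1^j)$ for $i,j,k\geq0$. So $J$ contains one word from each class. Both $J1$ and $2J$ are contained in $J$, and insertion shows that
\[
2^i12^k1^j\cdot2\equiv2^i12^{k+1}1^j,\qquad 1\cdot2^i12^k1^j\equiv12^{i+k}1^{j+1}.
\]
Therefore $J_1=\Delta(J)(\eps,1)$, ${}_2J=(\eps,2)\Delta(J)$, and
\begin{align*}
J_2&=\Delta(2^*)(\eps,2)\ \cup\ \Delta(2^*)(1,12)\Delta(2^*1^*),\\
{}_1J&=(\eps,1)\Delta(2^*)\ \cup\ (\eps,1)\Delta(2^*)(1,\eps)\Delta(2^*1^*)(\eps,1).
\end{align*}
These relations are rational, so Lemma~\ref{lem:criterion} applies.
\end{proof}

In \cite[Proposition~6.4]{CMS}, a pumping argument that counts letters shows that the particular language $L$ is not biautomatic for $\rps_n$ when $n\geq2$; related examples are studied in \cite{CGM17}. To exclude all languages, we count letters in words that are alone in their classes and so cannot be avoided.

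\begin{thm}\label{thm:notbi}
The monoid $\rps_n$ is biautomatic if and only if $n\leq2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:small}, we may suppose that $n\geq3$ and seek a contradiction from a biautomatic structure $(\Sigma,K)$. Erasing padding symbols shows that each ${}_sK$ with $s\in\Sigma$ is rational. Write the element $12$ as a product of generators. Composing the corresponding relations, and using that $K$ maps onto $\rps_n$, we see that the set of pairs $(u,v)\in K\times K$ with $12\,u=v$ in $\rps_n$ is rational. Now replace each generator by a word over $A$ representing it. This gives a language $K'\subseteq A^*$ that meets every class, and for which
\[
Q=\{(u,v)\in K'\times K':12\,u\equiv v\}
\]
is rational. Take a transducer for $Q$, with its edges subdivided so that each label contains at most one letter in total. Let $m$ be its number of states.

Let $(u,v)\in Q$ and let $u'$ be a prefix of $u$. An accepting path for $(u,v)$ has an initial part labelled $(u',v')$, for some prefix $v'$ of $v$. This part can be extended to an accepting path by fewer than $m$ edges, with label $(u'',v'')$, say. Then $12\,u'u''\equiv v'v''$ and $|u''|+|v''|<m$, so
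\begin{equation}\label{eq:close}
\bigl|\,|u'|_b-|v'|_b\,\bigr|\leq m\qquad\text{for every letter $b$.}
\end{equation}

Put $N=2m+1$, and consider
\[
u_1=3^N2^{N+1}1,\qquad u_2=2^N123^N.
\]
Neither word has a factor of the form \eqref{eq:form}. For $u_1$ this holds because it is weakly decreasing. In $u_2$, such a factor would have to start in the block $2^N$ and reach a $3$; but then its first letter would be followed by two letters that are at most $2$. So $u_1$ and $u_2$ are alone in their classes, and both belong to $K'$. On the other hand,
\[
P(12\,u_1)=11\cut2^{N+2}\cut3^N=P(12\,u_2).
\]
If $v\in K'$ represents this element, then $(u_1,v)$ and $(u_2,v)$ lie in $Q$. Applying \eqref{eq:close} to the prefix $3^N$ of $u_1$ and to the prefix $2^N$ of $u_2$ gives prefixes $v_1,v_2$ of $v$ with
\[
|v_1|_3>m\geq|v_2|_3\qquad\text{and}\qquad|v_2|_2>m\geq|v_1|_2.
\]
Neither is a prefix of the other, which is a contradiction.
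\end{proof}

\subsection{The word problem}

The word problem of an automatic monoid can be solved in quadratic time \cite[Corollary~3.7]{CRRT}. Theorems~\ref{thm:rps} and~\ref{thm:lps} therefore give:

\begin{cor}
For every $n$, the word problems of $\lps_n$ and $\rps_n$ are solvable in quadratic time.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AD} D.~Aldous and P.~Diaconis. Longest increasing subsequences: from patience sorting to the Baik--Deift--Johansson theorem. \emph{Bull. Amer. Math. Soc.} 36 (1999), 413--432.

\bibitem{Berstel} J.~Berstel. \emph{Transductions and Context-Free Languages}. Teubner, 1979.

\bibitem{BO} R.~V. Book and F.~Otto. \emph{String-Rewriting Systems}. Springer, 1993.

\bibitem{BL} A.~Burstein and I.~Lankham. Combinatorics of patience sorting piles. \emph{S\'em. Lothar. Combin.} 54A, Art. B54Ab.

\bibitem{CGM15} A.~J. Cain, R.~D. Gray and A.~Malheiro. Finite Gr\"obner--Shirshov bases for plactic algebras and biautomatic structures for plactic monoids. \emph{J. Algebra} 423 (2015), 37--53.

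\bibitem{CGM17} A.~J. Cain, R.~D. Gray and A.~Malheiro. On finite complete rewriting systems, finite derivation type, and automaticity for homogeneous monoids. arXiv:1407.7428.

\bibitem{CJKM} A.~J. Cain, M.~Johnson, M.~Kambites and A.~Malheiro. Representations and identities of plactic-like monoids. arXiv:2107.04492.

\bibitem{CKKMO} A.~J. Cain, G.~Klein, {\L}.~Kubat, A.~Malheiro and J.~Okni\'nski. A note on identities in plactic monoids and monoids of upper-triangular tropical matrices. Preprint, 2017.

\bibitem{CMS} A.~J. Cain, A.~Malheiro and F.~M. Silva. The monoids of the patience sorting algorithm. \emph{Internat. J. Algebra Comput.} 29 (2019), 85--125. Numbering follows arXiv:1706.06884.

\bibitem{CRRT} C.~M. Campbell, E.~F. Robertson, N.~Ru\v{s}kuc and R.~M. Thomas. Automatic semigroups. \emph{Theoret. Comput. Sci.} 250 (2001), 365--391.

\bibitem{Cohen} D.~E. Cohen. String rewriting and homology of monoids. \emph{Math. Structures Comput. Sci.} 7 (1997), 207--240.

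\bibitem{DG} P.~Dehornoy and Y.~Guiraud. Quadratic normalisation in monoids. arXiv:1504.02717.

\bibitem{Eilenberg} S.~Eilenberg. \emph{Automata, Languages, and Machines}, vol.~A. Academic Press, 1974.

\bibitem{Epstein} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson and W.~P. Thurston. \emph{Word Processing in Groups}. Jones and Bartlett, 1992.

\bibitem{FS} C.~Frougny and J.~Sakarovitch. Synchronized rational relations of finite and infinite words. \emph{Theoret. Comput. Sci.} 108 (1993), 45--82.

\bibitem{Knuth} D.~E. Knuth. Permutations, matrices, and generalized Young tableaux. \emph{Pacific J. Math.} 34 (1970), 709--727.

\bibitem{Lothaire} M.~Lothaire. \emph{Algebraic Combinatorics on Words}. Cambridge University Press, 2002.

\bibitem{Rey} M.~Rey. Algebraic constructions on set partitions. In \emph{Formal Power Series and Algebraic Combinatorics (FPSAC'07)}, 2007. hal-00622741.

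\bibitem{SOK} C.~C. Squier, F.~Otto and Y.~Kobayashi. A finiteness condition for rewriting systems. \emph{Theoret. Comput. Sci.} 131 (1994), 271--294.

\bibitem{Venturi} R.~Venturi. On the finite presentability of grammic monoids. arXiv:2612.36930.

\end{thebibliography}

\end{document}
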